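\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\op}[1]{\textup{\textsf{#1}}}
\newcommand{\val}{\operatorname{val}}

\title{Emptiness for Hourglass Automata\\ and for Timed Automata with Linear Guards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The clocks of an hourglass automaton can be turned over or paused, and the
automaton only sees whether they are empty or full. Osada, French, Reynolds and
Smallbone proved that emptiness is decidable for two clocks and asked whether
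this extends to more clocks. We show that emptiness is undecidable for four
identical hourglasses. Their algorithm works for a model with exact tests,
timed automata with the update $x:=c-x$. For this model we prove undecidability
with three clocks, which is optimal.

We prove parallel results for linear guards. Three clocks suffice for
undecidability with guards $ax+by=c$, for every fixed form $ax+by$ that is not
a multiple of a clock or of a difference of clocks. Four clocks suffice when
sums are bounded from one side only, as in $x+y\le c$, and five suffice when
every guard is a strict inequality.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} are the standard model of real-time systems. They
are finite automata with real-valued clocks that advance at the same speed, can
be reset, and can be compared with constants. Their basic decision problem is
emptiness: is there a run from the initial location to a final one? Emptiness
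is decidable, also when differences of clocks are compared with
constants~\cite{BDGP98}.

Small extensions often destroy decidability. This is the case for
stopwatches~\cite{HKPV98}, for several kinds of clock updates~\cite{BDFP04},
and for guards on sums of clocks. For sums, B\'erard and Dufourd proved
decidability with two clocks and undecidability with four~\cite{BD00}. The case
of three clocks was shown to be undecidable very recently~\cite{Three26}. Such
proofs typically rely on equality tests, which copy a value from one clock to
another without error. It is therefore a separate question whether
undecidability survives when time cannot be measured exactly. Henzinger and
Raskin showed that it does for rectangular hybrid automata~\cite{HR00}, and
Doyen did so for parametric timed automata~\cite{Doy07}.

In this paper we study \emph{hourglass automata}, introduced by Osada, French,
Reynolds and Smallbone~\cite{OFRS14} to model stores that fill and drain, such
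as silos. An hourglass has a value between $0$ and its capacity. It runs
upwards or downwards at unit speed, or is paused, and it stays put when it
reaches a bound. Guards only ask whether it is at a bound. Osada et al.\
expressed the turning of an hourglass by the update $x:=c-x$, which we call a
\emph{flip}, and proved that emptiness is decidable for two clocks. They
observed that their region construction fails for three clocks. They also noted
that timed automata with flips can do more than hourglass automata, and
suggested that the latter might be decidable with more than two clocks.

The difficulty in this question is that hourglasses have no equality tests. An
hourglass that runs downwards is empty at the moment the sand runs out, but
also at every later moment. So the guard ``empty'' bounds a delay only from
below, and the guard ``not empty'' bounds it only from above. Every copy of a
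value may be wrong by an amount that the automaton does not control.

\subsection*{Our Contributions}

\begin{description}
\item[Hourglasses.]
In Section~\ref{sec:hourglass} we show that emptiness is undecidable for
hourglass automata with four clocks (Theorem~\ref{thm:hourglass}). Hence there
is no algorithm for hourglass automata in general. The case of exactly three
hourglasses remains open.

\item[Flips.]
In Section~\ref{sec:flips} we show that emptiness is undecidable for timed
automata with flips and three clocks (Theorem~\ref{thm:flips}). No clock is
ever paused. With~\cite{OFRS14}, this determines the exact number of clocks for
which the model is decidable.

\item[Linear Equalities.]
In Section~\ref{sec:equalities} we show that three clocks suffice for
undecidability with guards $ax+by=c$, for any fixed nonzero $a,b$ with
$a+b\ne0$ (Theorem~\ref{thm:equalities}). Undecidability for $a=b$ is the
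result of~\cite{Three26}; our contribution is all the other coefficients.

\item[Linear Inequalities.]
In Section~\ref{sec:inequalities} we show that sums cause undecidability even
if they are bounded from one side only, and even if all guards are strict
(Theorem~\ref{thm:inequalities}).
\end{description}

The proofs use several known ideas. Encoding counters as exponents, and testing
them by divisibility, goes back to Minsky~\cite{Min67}. From Bizi\`ere et
al.~\cite[Section~4.1]{BCG26} we take a way to run such an encoding with
inexact multiplications: all errors have the same sign, an extra factor is
applied in every step, and one check is made at the end. In their setting the
values are integers, and the final check is an equality. Here errors are real,
cannot be avoided, and must be tolerated when small, so our extra factor acts
on the error itself. Representing a value by an interval appears
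in~\cite{HR00,Doy07}. Resetting a clock periodically to preserve its phase is
standard~\cite{HKPV98}. Encoding words by repeated averaging is classical for
probabilistic automata~\cite{Paz71}.

\subsection*{Table of known results}

Each entry is a number of clocks. Results of this paper are in bold.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Model & Decidable up to & Undecidable from\\
\hline
Hourglass automata & 2 \cite{OFRS14} & \textbf{4} (Thm.~\ref{thm:hourglass})\\
Flips $x:=c-x$ & 2 \cite{OFRS14} & \textbf{3} (Thm.~\ref{thm:flips})\\
Guards $x+y=c$ & 2 \cite{BD00} & 3 \cite{Three26}\\
Guards $ax+by=c$, where $ab(a+b)\ne0$ & 1 & \textbf{3} (Thm.~\ref{thm:equalities})\\
Guards $x+y\le c$ & 2 \cite{BD00} & \textbf{4} (Thm.~\ref{thm:inequalities})\\
Guards $x+y<c$, all guards strict & 2 \cite{BD00} & \textbf{5} (Thm.~\ref{thm:inequalities})\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}

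\paragraph{Timed Automata.}
A timed automaton has finitely many locations, among them an initial one and
some final ones, finitely many clocks, and finitely many edges. An edge carries
a guard and a set of clocks to reset. A guard is a conjunction of
\emph{ordinary atoms} $x\bowtie c$, where $c\in\NN$ and
${\bowtie}\in\{<,\le,=,\ge,>\}$. Clocks start at $0$. A run alternates between
delays $d\ge0$, which add $d$ to every clock, and edges whose guards hold. The
automaton is \emph{nonempty} if some run reaches a final location. Edge labels
play no role, so we omit them. We allow rational constants, since multiplying
all constants by a common denominator preserves emptiness.

We consider two extensions. A \emph{flip} is an update $x:=c_x-x$, where $c_x$
is the largest constant compared with $x$; it is applied when $x\le c_x$. A
\emph{linear atom} has the form $ax+by\bowtie c$, where $x,y$ are distinct
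clocks and $a,b,c\in\ZZ$.

\paragraph{Hourglass Automata.}
We follow~\cite{OFRS14}. Each clock $X$, also called an hourglass, has a
positive integer capacity $c_X$ and a value in $[0,c_X]$. It points upwards or
downwards, and it is running or paused. A delay $d$ changes the value $\xi$ of
a running hourglass to $\min(c_X,\xi+d)$ or to $\max(0,\xi-d)$, according to
its direction. Paused hourglasses keep their values. A guard is a conjunction
of atoms $X=0$, $X>0$, $X=c_X$ and $X<c_X$. An edge may reverse, pause or
resume any hourglasses. Initially all hourglasses have value $0$ and run
upwards. The model also permits location invariants, which we do not use.

\paragraph{Counter Machines.}
A two-counter machine is a finite graph with an initial and a final state. Each
edge increments, decrements or zero-tests one of two counters $c_1,c_2\in\NN$,
which start at zero. A decrement is blocked at zero. The machine \emph{halts}
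if it can reach its final state, and this is undecidable~\cite{Min67}. By
adding decrement loops at the final state, we assume that a machine that halts
can do so with both counters zero. We associate the prime $\pi_1=2$ with $c_1$
and the prime $\pi_2=3$ with $c_2$.

\section{Emptiness for Four Hourglasses}
\label{sec:hourglass}

\begin{theorem}\label{thm:hourglass}
Emptiness is undecidable for hourglass automata with four clocks, all of
capacity $1$.
\end{theorem}

We encode the counters by the number $v=1/N$, where $N=5\cdot2^{c_1}3^{c_2}$.
As $v$ cannot be maintained exactly, one hourglass $L$ holds a lower bound on
$v$ and another hourglass $H$ holds an upper bound. All errors push the two
bounds apart. The automaton learns $N$ modulo $6$ by counting how often $v$
fits into a full hourglass. A wrong count leaves a gap of at least $v^2$
between the bounds. We widen the gap deliberately in every step, so that it
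never falls below $v^2$ again. At the end, such a gap no longer fits into an
hourglass.

The other two hourglasses are $P$ and $Q$. A \emph{gadget} is a part of the
automaton that is entered and left with $P=Q=0$. Let $(l,h)$ be the values of
$(L,H)$. This pair \emph{brackets} $v$ if $l\le v\le h$, and its \emph{gap} is
$h-l$. A gadget is \emph{accurate from $v$ to $v'$} if for every
$\varepsilon>0$ there is $\delta>0$ with the following property: from every
pair that brackets $v$ with gap below $\delta$, the gadget has a run to a pair
that brackets $v'$ with gap below $\varepsilon$.

\begin{lemma}\label{lem:gadgets}
There are gadgets $\op{Scale}(r)$ for rational $r>0$, $\op{Widen}$, and
$\op{Count}(m)$ for integers $m\ge1$, with the following properties. Suppose
that the gadget starts from a pair that brackets $v>0$ with gap $g$.
\begin{enumerate}
\item[(i)] Every run of $\op{Scale}(r)$ ends in a pair that brackets $rv$ with
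gap at least $rg$. If $rv<1$, the gadget is accurate from $v$ to $rv$.
\item[(ii)] Every run of $\op{Widen}$ ends in a pair that brackets $v$ with gap
at least $2g$. If $v<1/2$, the gadget is accurate from $v$ to $v$.
\item[(iii)] Every run of $\op{Count}(m)$ ends in a pair that brackets $v$ with
gap at least $\max(g,\,1-(m+1)v)$.
\item[(iv)] Let $v=1/N$ for an integer $N\ge2$. If $m+1\ne N$, every run of
$\op{Count}(m)$ ends with gap at least $v^2$. If $m+1=N$, the gadget is
accurate from $v$ to $v$.
\end{enumerate}
Moreover, $\op{Count}(m)$ consists of $m$ iterations of a fixed loop, followed
by a fixed suffix.
\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:hourglass}]
Given a two-counter machine, we build an automaton that stores the state of the
machine in its location. It first fills $L$ and $H$, empties $P$ and $Q$, and
executes $\op{Scale}(1/5)$. It simulates an edge acting on $c_i$ as follows.
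\begin{enumerate}
\item Execute $\op{Count}(m)$ for a nondeterministically chosen $m\ge1$, and
keep track of $m$ modulo $6$ in the location.
\item For a decrement, require $\pi_i\mid m+1$. For a zero test, require
$\pi_i\nmid m+1$.
\item Execute $\op{Scale}(r)$, where $r=1/\pi_i$ for an increment, $r=\pi_i$
for a decrement, and $r=1$ for a zero test.
\item Execute $\op{Widen}$ twice.
\end{enumerate}
From the final state of the machine, the automaton may execute $\op{Count}(4)$,
execute $\op{Widen}$ six times, and accept.

Along any run, let $v$ be the product of the arguments of all $\op{Scale}$
gadgets completed so far. By Lemma~\ref{lem:gadgets}, the pair $(L,H)$ brackets
$v$ after every gadget.

\emph{If the machine halts, the automaton is nonempty.}
Follow a halting run that ends with both counters zero, and choose $m=1/v-1$ in
every $\op{Count}$. After the first gadget we always have
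$v=1/(5\cdot2^{c_1}3^{c_2})\le1/5$, so the requirements in step~2 hold. At the
end $v=1/5$, so the last count $m=4$ is also correct. Thus each gadget in this
finite sequence is accurate for its value of $v$. The first gadget starts from
$(1,1)$, which has gap $0$. Choosing the tolerances backwards, from the last
gadget to the first, gives an accepting run.

\emph{If the automaton is nonempty, the machine halts.}
Take an accepting run, and call a simulated edge \emph{correct} if $m+1=1/v$ in
its step~1. As long as all edges are correct, induction shows that they form a
run of the machine and that $v=1/(5\cdot2^{c_1}3^{c_2})$. So it suffices to
show that all edges are correct.

Suppose not, and consider the first incorrect edge. There $1/v$ is an integer,
so by (iv) the gap $g$ satisfies
\begin{equation}\label{eq:gap}
g\ge v^2
\end{equation}
after step~1. Steps 3 and 4 replace $v$ by $rv$ and multiply the gap by at
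least $4r$. Since $r\le3$, we have $4r\ge r^2$, so they preserve
\eqref{eq:gap}. By (iii), later $\op{Count}$ gadgets preserve it too. After the
final $\op{Count}(4)$, the gap is therefore at least $\max(v^2,1-5v)$. This is
at least $1/36$, as one sees by comparing $v$ with $1/6$. The six $\op{Widen}$
gadgets raise the gap to at least $64/36>1$, which is impossible.
\end{proof}

\paragraph{Hourglass Programs.}
We describe the gadgets by programs. An instruction such as
$\op{run}(X\up,Y\dn\mid\varphi)$ lets the listed hourglasses run in the given
directions for an arbitrary duration, with all others paused, and then requires
the guard $\varphi$. It is implemented by one location and one edge. The
location remembers the mode of every hourglass, so each edge can set the modes
for the next instruction. We write $\op{empty}\,X$ for
$\op{run}(X\dn\mid X=0)$, $\op{fill}\,X$ for $\op{run}(X\up\mid X=1)$, and
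$\op{check}\,\varphi$ for an instruction in which nothing runs.

\begin{proof}[Proof of Lemma~\ref{lem:gadgets}]
We use $P$ and $Q$ to repeat a duration approximately. For
$\sigma\in\{X\up,X\dn\}$, where $X\in\{L,H\}$, define
\begin{align*}
\op{short}(\sigma):\quad&\op{run}(P\dn,Q\up,\sigma\mid P>0);\ \op{empty}\,P;\
\text{exchange the names of $P$ and $Q$},\\
\op{long}(\sigma):\quad&\op{run}(P\dn,Q\up,\sigma\mid P=0\wedge Q<1);\
\text{exchange the names of $P$ and $Q$}.
\end{align*}
The exchange of names is recorded in the location. Suppose that $(P,Q)=(e,0)$
initially, and let $d$ be the duration of the first instruction. Then
$\op{short}$ allows exactly the durations $d<e$, and $\op{long}$ allows exactly
those with $e\le d<1$. Both end with $(P,Q)=(d,0)$.

\medskip\noindent\emph{Scaling.}
For positive integers $j,k$ define
\begin{align*}
\op{Lower}(k/j):\quad&\op{fill}\,P;\ \op{short}(L\dn)^j;\ \op{check}\,L>0;\
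\op{empty}\,L;\ \op{short}(L\up)^k;\ \op{empty}\,P,\\
\op{Upper}(k/j):\quad&\op{long}(H\dn)^j;\ \op{check}\,H=0;\
\op{long}(H\up)^k;\ \op{check}\,H<1;\ \op{empty}\,P,
\end{align*}
where exponents denote repetition. Let $d_1,\dots,d_{j+k}$ be the durations of
the repeated macros.

In $\op{Lower}$ the durations decrease, and the check gives
$jd_j\le d_1+\dots+d_j<l$. So $L$ ends with a value at most
$kd_j\le(k/j)\,l$. If $l>0$ and $(k/j)\,l<1$, we can choose all durations just
below $l/j$, and $L$ ends arbitrarily close to $(k/j)\,l$.

In $\op{Upper}$ the durations do not decrease, and the first check gives
$jd_j\ge d_1+\dots+d_j\ge h$. The second check shows that $H$ did not overflow.
So $H$ ends with a value at least $kd_j\ge(k/j)\,h$. If $(k/j)\,h<1$, choosing
all durations equal to $h/j$ attains this value.

Thus $\op{Scale}(r)$, defined as $\op{Lower}(r);\ \op{Upper}(r)$, satisfies
(i).

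\medskip\noindent\emph{Widening.}
Define
\[
\op{Widen}:\quad\op{Upper}(2);\ \op{run}(L\dn,H\dn,P\up\mid L>0);\
\op{run}(P\dn,L\up\mid P>0);\ \op{empty}\,P.
\]
Let $d$ and $d'$ be the durations of the two displayed \op{run} instructions.
The guards say that $d'<d<l$. The final values are $l'=l-d+d'<l$ and
$h'\ge2h-d>2h-l\ge h$. Hence $(l',h')$ brackets $v$, and $h'-l'\ge2(h-l)$. If
$l>0$ and $2h<1$, we can execute $\op{Upper}(2)$ exactly and take $d,d'$ just
below $l$. Then $(l',h')$ is arbitrarily close to $(l,2h-l)$. This proves (ii).

\medskip\noindent\emph{Counting.}
The gadget $\op{Count}(m)$ is the following program.
\begin{quote}
\begin{tabular}{rl}
1:&\textbf{repeat} $m$ times\\
2:&\quad$\op{run}(L\dn,Q\up,H\up,P\up\mid L>0\wedge H<1)$\\
3:&\quad$\op{empty}\,L$;\ $\op{run}(Q\dn,L\up\mid Q>0)$;\ $\op{empty}\,Q$\\
4:&$\op{fill}\,H$;\ $\op{run}(P\dn,H\dn\mid P>0)$;\ $\op{empty}\,P$
\end{tabular}
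\end{quote}
Let $d_i$ be the duration of line~2 in the $i$-th iteration, let $l_i$ be the
value of $L$ after that iteration, and let $S=d_1+\dots+d_m$. The guards in the
loop say exactly that
\begin{equation}\label{eq:count}
l>d_1>l_1>d_2>\dots>d_m>l_m\qquad\text{and}\qquad h+S<1.
\end{equation}
In particular $P$ does not overflow, and it holds $S$ after the loop. The final
values are $l'=l_m$ and $h'$, where line~4 allows any $h'\in(1-S,1]$.

By \eqref{eq:count} we have $l'<l\le v$ and $h'>1-S>h\ge v$. Moreover $S<mv$,
so $h'-l'>1-mv-v$. This proves (iii).

Now let $v=1/N$. If $m\le N-2$, then (iii) gives a gap of at least $v\ge v^2$.
If $m\ge N$, then
\[
Nl'\le ml'<S<1-h\le1-v.
\]
So $l'<v-v^2$, and the gap exceeds $v^2$.

Finally, let $m=N-1$, and suppose that the initial gap is below some
$\delta<v/3$. Choose $d_1>l_1>\dots>d_m>l_m$ inside $(v-3\delta,v-2\delta)$.
Then $d_1<l$, and
\[
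h+S<v+\delta+m(v-2\delta)=1-(2m-1)\delta<1,
\]
so \eqref{eq:count} holds. In line~4 choose $h'<1-S+\delta$. Then
$h'<v+(3m+1)\delta$, so the final gap is below $(3m+4)\delta$. This proves
(iv).
\end{proof}

\section{Emptiness for Three Clocks with Flips}
\label{sec:flips}

With exact tests, one clock fewer is enough, and pausing is unnecessary.

\begin{theorem}\label{thm:flips}
Emptiness is undecidable for timed automata with flips and three clocks. This
holds even if only the constants $0$ and $1$ occur and only two of the clocks
are ever flipped.
\end{theorem}

\begin{proof}
Let the clocks be $x,y,z$. Every guard will include
$x\le1\wedge y\le1\wedge z\le1$. For each clock $\xi$, every location has a
loop with guard $\xi=1$ that resets $\xi$. The \emph{phase} of $\xi$ at time
$t$ is the class of $t-\xi$ in $\RR/\ZZ$. Delays and these loops do not change
phases. We implement five instructions on phases, each by one edge.
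\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Instruction on phases & Further guard & Update\\
\hline
$\xi:=*$ (arbitrary value) & none & $\xi:=0$\\
$\xi:=\eta$ & $\eta=0$ & $\xi:=0$\\
$\xi:=2\eta-\xi$ & $\eta=0$ & $\xi:=1-\xi$\\
test $\xi=\eta$ & $\xi=0\wedge\eta=0$ & none\\
test $\xi\ne\eta$ & $\xi=0\wedge0<\eta<1$ & none\\
\hline
\end{tabular}
\end{center}
For the third row, note that a flip at time $t$ changes a phase $\varphi$ to
$2t-\varphi$, and the guard makes $t$ congruent to the phase of $\eta$. The
other rows are immediate. Conversely, the loops let the automaton wait
arbitrarily long and make a clock $0$ whenever the time is congruent to its
phase. So every valid sequence of instructions can be executed.

The location records which of $x,y$ is the \emph{back} clock $B$ and which is
the \emph{front} clock $F$. Let $v=F-B\in\RR/\ZZ$ be the difference of their
phases. A \emph{leap} executes $B:=2F-B$ and exchanges the two names. It adds
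$v$ to both $B$ and $F$, and so preserves $v$. We use three programs, where
$\pi\in\{2,3\}$.
\begin{align*}
\op{Order}:\quad&z:=B;\ \textbf{loop}\ \{\text{test }F\ne z;\ \text{leap}\};\
\text{test }F=z.\\
\op{Multiply}(\pi):\quad&z:=B;\ \text{$\pi-1$ leaps};\ B:=z.\\
\op{Divide}(\pi):\quad&z:=F;\ F:=*;\ \text{$\pi-1$ leaps};\ \text{test }F=z.
\end{align*}
After $j$ leaps in $\op{Order}$ we have $F-z=(j+1)v$. So if $v$ has finite
order $N$, this program makes exactly $N-1$ leaps, and the automaton learns $N$
modulo $6$. The program $\op{Multiply}(\pi)$ replaces $v$ by $\pi v$. The
program $\op{Divide}(\pi)$ replaces $v$ by an arbitrary $v'$ with $\pi v'=v$.

We simulate a two-counter machine so that $v$ has order $N=2^{c_1}3^{c_2}$.
Initially $v=0$ and $N=1$. A zero test of $c_i$ uses $\op{Order}$ to check that
$\pi_i\nmid N$. A decrement checks that $\pi_i\mid N$ and executes
$\op{Multiply}(\pi_i)$, which divides the order by $\pi_i$.

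An increment executes $\op{Divide}(\pi_i)$ and then checks that $\pi_i$ divides
the order of $v'$. If the check succeeds, this order is $\pi_iN$. A suitable
$v'$ always exists. Write $v=k/N$ with $\gcd(k,N)=1$. Some $k'\in\{k,k+N\}$ is
not divisible by $\pi_i$, and we take $v'=k'/(\pi_iN)$. Hence the automaton
reaches the final state of the machine if and only if the machine halts.
\end{proof}

\section{Timed Automata with Linear Guards}
\label{sec:linear}

Fix nonzero integers $a,b$ with $a+b\ne0$. Put $\lambda=b/(a+b)$, so that
$\lambda\notin\{0,1\}$, and let $M(X,Y)=(1-\lambda)X+\lambda Y$. Both results
of this section use the same translation from programs to automata.

\paragraph{Register Programs.}
A program has real registers $R_1,\dots,R_k$, initially $0$, and a finite
control graph with initial and final states. An edge \emph{writes} one
register. It stores there any real number $r$ that satisfies a given
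conjunction of atoms
\[
r\bowtie R_i+c\qquad\text{and}\qquad r\bowtie M(R_i,R_j)+c\quad(i\ne j),
\]
where $c\in\QQ$. A run is \emph{$K$-bounded} if, at each edge, $r$ and all
current register values lie in an interval of length $K$. A program is
\emph{cyclic} if every path from the initial state writes the registers in the
order $R_1,\dots,R_k,R_1,\dots$. We can make a program cyclic by inserting
\emph{idle} edges, which write $R_i$ under the condition $r=R_i$.

\begin{lemma}\label{lem:registers}
From a cyclic program with $k$ registers and a number $K$, one can construct a
timed automaton with $k$ clocks such that:
\begin{enumerate}
\item[(i)] if the automaton is nonempty, the program has an accepting run;
\item[(ii)] if the program has a $K$-bounded accepting run, the automaton is
nonempty.
\end{enumerate}
An atom $r\bowtie R_i+c$ becomes an ordinary atom $x_i\bowtie c'$. An atom
$r\bowtie M(R_i,R_j)+c$ becomes a linear atom on $ax_i+bx_j$, with the relation
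$\bowtie$ if $a+b>0$ and the reverse relation otherwise.
\end{lemma}

\begin{proof}
Choose an integer $T$ larger than $K$ and than the absolute value of every
constant in the program. The automaton follows the control graph and resets
$x_i$ when $R_i$ is written. Taking the $n$-th edge at time $t_n$ represents
writing the value $r_n=t_n-nT$.

At the $n$-th edge, let $n_i$ be the number of the last earlier edge that wrote
$R_i$, or $0$ if there is none. Put $g_i=n-n_i$. The program is cyclic, so
$1\le g_i\le k$, and the automaton can store all $g_i$ in its location. We have
\[
x_i=t_n-(n_iT+R_i)=g_iT+r_n-R_i.
\]
Therefore $r_n\bowtie R_i+c$ is equivalent to $x_i\bowtie g_iT+c$. Likewise,
$r_n\bowtie M(R_i,R_j)+c$ is equivalent to
$M(x_i,x_j)\bowtie M(g_i,g_j)\,T+c$, which we multiply by $a+b$. With these
guards, every run of the automaton yields a run of the program. Conversely, put
$r_0=0$. In a $K$-bounded run we have $t_n-t_{n-1}=T+r_n-r_{n-1}>0$, so the
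times $t_n$ define a run of the automaton.
\end{proof}

\subsection{Equalities and three clocks}
\label{sec:equalities}

\begin{theorem}\label{thm:equalities}
Let $a,b$ be nonzero integers with $a+b\ne0$. Emptiness is undecidable for
timed automata with three clocks $x,y,z$ whose guards are conjunctions of atoms
$x=c$, $y=c$, $z=c$ and $ax+by=c$.
\end{theorem}

We use registers $X,Y,Z$, and we store the data in the difference $v=Y-X$. If
$\lambda=-1$, we exchange the roles of $(a,x)$ and $(b,y)$, which turns
$\lambda$ into $2$. So we may assume $|\lambda|\ne1$. Let $\mu$ be the one of
$\lambda$ and $1/\lambda$ with $|\mu|<1$, and write $\mu=p/q$ in lowest terms,
with $0<|p|<q$.

We write $R:=e$ for an edge with the condition $r=e$, and $R:=*$ for an edge
with no condition. A test $R=e$ is an edge that writes $R$ under the condition
$r=R\wedge r=e$. Every program fragment below implicitly ends with $Z:=X$.

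\begin{lemma}\label{lem:multiply}
Let $f$ belong to the multiplicative group generated by $\mu$ and the numbers
$1-\mu^n$ for $n\ge1$. There is a loop-free fragment that replaces $v$ by $fv$.
It has exactly one successful run from each starting point.
\end{lemma}

\begin{proof}
The group is contained in the one generated by $-1$, $\lambda$ and the numbers
$1-\lambda^n$. So it suffices to realise the following factors.
\begin{center}
\begin{tabular}{|c|l|}
\hline
Factor & Fragment\\
\hline
$-1$ & $Z:=X;\ X:=Y;\ Y:=Z$\\
$\lambda$ & $Y:=M(X,Y)$\\
$1/\lambda$ & $Z:=Y;\ Y:=*;$ test $Z=M(X,Y)$\\
$1-\lambda^n$ & $Z:=Y;$ $n$ times $Y:=M(X,Y);\ X:=Y;\ Y:=Z$\\
$\lambda^n/(1-\lambda^n)$ & $Z:=X;\ X:=*;$ $n$ times $Y:=M(X,Y);$ test $Y=Z$\\
\hline
\end{tabular}
\end{center}
The first four rows follow from $M(X,Y)-X=\lambda(Y-X)$. In the last row, let
$X_0,Y_0$ be the initial values and let $G$ be the guessed value. The test says
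that $X_0-G=\lambda^n(Y_0-G)$, that is, $v=(1-\lambda^n)(Y_0-G)$. This
determines $G$, and the new difference is $X_0-G=\lambda^nv/(1-\lambda^n)$.
\end{proof}

If $A$ is coprime to $q$, reduction modulo $A$ extends to a ring homomorphism
$\ZZ[1/q]\to\ZZ/A\ZZ$. We call the image of $v$ its \emph{residue}.

\begin{lemma}\label{lem:residue}
Let $A$ be coprime to $q$. There is a fragment that, for $v\in\ZZ[1/q]$ with
$|v|\le1$, leaves $v$ unchanged and stores its residue modulo $A$ in the
control state. It has a successful run in which all registers stay within $q^3$
of $X$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:digits}
v=\sum_{i=0}^nd_i\mu^i\qquad\text{for some $n$ and integers $d_i$ with
$|d_i|\le q^2$.}
\end{equation}
Choose $n$ with $v\in q^{-n}\ZZ$. For $i=n,\dots,1$, the current remainder lies
in $q^{-i}\ZZ$. Since $p$ is invertible modulo $q$, there is
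$d_i\in\{0,\dots,q-1\}$ such that subtracting $d_i\mu^i$ brings the remainder
into $q^{-(i-1)}\ZZ$. The last remainder $d_0$ is an integer, and
\[
|d_0|\le1+(q-1)\frac{|\mu|}{1-|\mu|}\le1+(q-1)^2\le q^2.
\]

The fragment guesses the digits one at a time and verifies \eqref{eq:digits}.
If $\mu=\lambda$, it is
\[
Z:=Y;\quad Y:=X;\quad\text{for }i=n,\dots,0:\ Y:=M(X,Y)+d_i;\quad
\text{test }Y=Z.
\]
If $\mu=1/\lambda$, it is
\[
Z:=Y;\quad\text{for }i=0,\dots,n:\ Y:=M(X,Y)-\lambda d_i;\quad
\text{test }Y=X;\quad Y:=Z.
\]
In both cases the test succeeds exactly when $v=\sum_id_i\mu^i$. The finite
control computes the residue of this sum while it guesses the digits, which is
possible in either order. In a successful run, each value of $Y-X$ has the form
$\sum_{i\ge j}d_i\mu^{i-j}$. Its absolute value is at most
$q^2/(1-|\mu|)\le q^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equalities}]
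Let $A_1=q^2+pq+p^2$ and $A_2=q^2+p^2$. Both are at least $3$ and coprime to
$pq$. Their difference is $pq$, so they are coprime to each other. Put
\[
f_1=\frac{A_1}{q^2}=\frac{1-\mu^3}{1-\mu},\qquad
f_2=\frac{A_2}{q^2}=\frac{1-\mu^4}{1-\mu^2}.
\]
Both numbers lie in $[3/4,3]$. Let $\kappa$ be a positive power of $\mu$ with
$|\kappa|\le1/3$. After $t$ steps of a two-counter machine we maintain
\[
v=f_1^{c_1}f_2^{c_2}\kappa^t\in\ZZ[1/q].
\]
Modulo $A_i$, the residue of $f_i$ is zero, while $f_{3-i}$ and $\kappa$ are
units. So the residue of $v$ is zero if and only if $c_i>0$.

The program starts with $Y:=X+1$. To simulate an edge acting on $c_i$, it uses
Lemma~\ref{lem:residue} to find out whether $c_i=0$, and checks that the edge
is enabled. By Lemma~\ref{lem:multiply}, it then multiplies $v$ by $\kappa f_i$
for an increment, by $\kappa/f_i$ for a decrement, and by $\kappa$ for a zero
test. These factors have absolute value at most $1$, so $|v|\le1$ after every
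step. Thus the program accepts if and only if the machine halts.

Only five multiplication fragments are used. In each, all registers differ from
the initial value of $X$ by fixed multiples of $v$. Together with the bound in
Lemma~\ref{lem:residue}, this gives a constant $K$, depending only on
$\lambda$, such that a halting machine yields a $K$-bounded accepting run. We
make the program cyclic and apply Lemma~\ref{lem:registers}.
\end{proof}

\begin{corollary}
Let $\ell$ be a linear form in $n$ variables with nonzero integer coefficients.
Emptiness for timed automata with additional atoms $\ell=c$ is decidable if
$\ell$ is a multiple of $x_1$ or of $x_1-x_2$. Otherwise it is undecidable with
$n+1$ clocks.
\end{corollary}

\begin{proof}
Timed automata with atoms $x-y\bowtie c$ have decidable
emptiness~\cite{AD94,BDGP98}. In the remaining cases, $\ell$ has two
coefficients $a,b$ with $a+b\ne0$. Apply Theorem~\ref{thm:equalities} to them.
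Reset the other $n-2$ clocks of $\ell$ before every edge, and require on the
edge that they are still $0$.
\end{proof}

\subsection{One-sided and strict inequalities}
\label{sec:inequalities}

\begin{theorem}\label{thm:inequalities}
Fix a relation ${\lhd}\in\{<,\le,\ge,>\}$. Emptiness is undecidable for timed
automata with four clocks whose guards consist of ordinary atoms and atoms
$x+y\lhd c$. If $\lhd$ is strict, emptiness is undecidable for five clocks even
when all ordinary atoms are strict as well.
\end{theorem}

A one-sided guard lets a register hold a lower bound on a number, but not the
number itself. To compare two numbers, we keep lower bounds on both and on the
negative of their sum. The numbers encode the two words in the following
problem.

\begin{lemma}\label{lem:words}
The following problem is undecidable. The input is a finite automaton
$\mathcal B$ over $\{0,\dots,D\}^2$, which reads pairs $(u,w)$ of words of
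equal length. The question is whether $\mathcal B$ accepts a pair $(u,w)$ such
that $w$ is a suffix of $u0^n$ for some $n\ge0$.
\end{lemma}

\begin{proof}
Take a one-tape Turing machine. A \emph{block} is a word of nonzero digits that
starts with a marker $\#$ and contains no other marker. We write configurations
as blocks, padded with any number of blanks. Let $\mathcal B$ accept the pairs
\[
(u_0,w_0)(u_1,w_1)\cdots(u_k,w_k)(u_{k+1},0^{|u_{k+1}|})
\]
in which all $u_i,w_i$ are blocks, $|u_i|=|w_i|$, the block $w_0$ is the
initial configuration, $w_i$ is a successor of $u_i$ for $1\le i\le k$, and
$u_{k+1}$ is halting. These conditions are regular.

If the machine halts, pad its configurations to a common length $n$, and take
$u_0=w_0$ and $u_{i+1}=w_i$. Then $u0^n=u_0w$. Conversely, suppose that $w$ is
a suffix of $u0^n$. Counting trailing zeros gives $n=|u_{k+1}|$, so
$w_0\cdots w_k$ is a suffix of $u_0\cdots u_{k+1}$. Cutting before each marker
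gives $w_i=u_{i+1}$ for all $i$. Hence the machine halts.
\end{proof}

Choose $m$ such that $\beta=2^{-m}\le1/(8D)$. Define the value of a word by
$\val(\varepsilon)=0$ and $\val(wd)=\beta\val(w)+d$. All values lie in
$[0,2D]$.

\begin{lemma}\label{lem:values}
Let $|u|=|w|=s$ and $\delta=\val(w)-\beta^n\val(u)$. If $w$ is a suffix of
$u0^n$, then $|\delta|\le2D\beta^s$. Otherwise $|\delta|\ge4D\beta^s$.
\end{lemma}

\begin{proof}
Write $u0^n=u'w'$ with $|w'|=s$. Then
$\delta=\val(w)-\val(w')-\beta^s\val(u')$, and the last term has absolute value
at most $2D\beta^s$. This settles the case $w=w'$. Otherwise let $j\le s-1$ be
the length of the longest common suffix of $w$ and $w'$. Then
\[
|\val(w)-\val(w')|\ge\beta^j(1-2D\beta)\ge\tfrac34\beta^{s-1}\ge6D\beta^s.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inequalities}]
Here $a=b=1$, so $M$ is the arithmetic mean. Negating all registers and
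constants of a program reverses all its inequalities. We may therefore assume
that $\lhd$ is $<$ or $\le$. We write $R\Leftarrow e$ for an edge that writes
$R$ under the condition $r\lhd e$.

The program has registers $X,Y,Z,O,O'$. For the four-clock statement, $O$ and
$O'$ are the same register, and idle edges are as before. For the five-clock
statement they are distinct. Then an idle edge for $O'$ has the condition
$r>O'$, and an idle edge for any other register $R$ has the condition $r<R$.
The program is as follows, with idle edges inserted to make it cyclic.
\begin{enumerate}
\item $Z\Leftarrow Z+3D$.
\item Follow an accepting path of $\mathcal B$. For each letter $(d,e)$,
execute
\[
X\Leftarrow\tfrac{X+O}2;\quad Y\Leftarrow\tfrac{Y+O}2;\quad
Z\Leftarrow\tfrac{Z+O}2
\]
$m$ times, and then $X\Leftarrow X+e$; $Y\Leftarrow Y+d$; $Z\Leftarrow Z-d-e$.
\item For a nondeterministically chosen $n\ge0$, execute $mn$ times
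\[
Y\Leftarrow\tfrac{Y+O}2;\quad Z\Leftarrow\tfrac{Z+Y}2;\quad
Y\Leftarrow\tfrac{Y+O}2;\quad X\Leftarrow\tfrac{X+O}2.
\]
\item Execute $Z\Leftarrow\frac{Z+O}2$. Then take an idle edge for $O'$ with
the further conditions $r\lhd\frac{X+Z}2$ and $r\lhd\frac{Y+Z}2$, and accept.
\end{enumerate}

Fix a path through the program. It determines $n$ and an accepted pair $(u,w)$
of some length $s$. The \emph{ideal values} are those obtained when every
$\Leftarrow$ is an exact assignment and idle edges change nothing. In
particular, the ideal values of $O$ and $O'$ are $0$. After step~2 the ideal
values satisfy
\[
X=\val(w),\qquad Y=\val(u),\qquad X+Y+Z=3D\beta^s.
\]
One iteration of step~3 maps $(X,Y,Z)$ to $(X/2,\ Y/4,\ Z/2+Y/4)$, which halves
the sum. So after step~3,
\[
X=\beta^n\val(w),\qquad Y=\beta^{2n}\val(u),\qquad X+Y+Z=3D\beta^{s+n}.
\]
With $\delta$ as in Lemma~\ref{lem:values}, the ideal values of the two bounds
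on $r$ in step~4 are therefore
\begin{equation}\label{eq:final}
\tfrac14\beta^n\,(3D\beta^s+\delta)\qquad\text{and}\qquad
\tfrac14\beta^n\,(3D\beta^s-\delta).
\end{equation}

Suppose that the path carries an accepting run. All right-hand sides are
monotone in the registers. By induction, $X,Y,Z,O$ never exceed their ideal
values, and $O'\ge0$ throughout. Hence both numbers in \eqref{eq:final} are
nonnegative, so $|\delta|\le3D\beta^s$. By Lemma~\ref{lem:values}, $w$ is a
suffix of $u0^n$.

Conversely, suppose that $w$ is a suffix of $u0^n$. By Lemma~\ref{lem:values},
both numbers in \eqref{eq:final} are positive. Satisfy each inequality before
the last edge with a slack of at most $\varepsilon$. Every right-hand side is a
convex combination of registers plus a constant. So after $j$ edges, every
register is within $j\varepsilon$ of its ideal value. For small $\varepsilon$,
the last edge can then be taken. All ideal values have absolute value at most
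$7D$, so for small $\varepsilon$ the run is $16D$-bounded.

Lemmas~\ref{lem:registers} and~\ref{lem:words} now give the theorem. In the
five-register program with strict $\lhd$, every atom is strict, and so every
atom of the automaton is strict.
\end{proof}

\section{Conclusion}

Flips and linear guards both make emptiness undecidable with three clocks.
Neither needs exact measurements to cause undecidability: four clocks suffice
for hourglasses, and five suffice for sums when all guards are strict. In these
two cases the automaton cannot prevent errors, but it can choose their
direction. The reductions arrange that a faithful simulation can keep its error
below any positive threshold, while a false step creates an error that survives
until the final check.

\subsection*{Future Directions}

We have not settled emptiness for three hourglasses. Scaling one value occupies
three hourglasses in our construction, which leaves no room for the other end
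of the bracket. This only explains why our method stops at four, but it
suggests the following.

\begin{conjecture}
Emptiness is decidable for hourglass automata with three clocks.
\end{conjecture}

We also leave open whether the numbers of clocks in
Theorem~\ref{thm:inequalities} can be lowered, and how many hourglasses are
needed for undecidability if none of them may be paused.

\begin{thebibliography}{99}

\bibitem{AD94}
R.~Alur and D.~L. Dill.
A theory of timed automata.
\emph{Theoretical Computer Science}, 126(2):183--235, 1994.

\bibitem{BDGP98}
B.~B\'erard, V.~Diekert, P.~Gastin, and A.~Petit.
Characterization of the expressive power of silent transitions in timed
automata.
\emph{Fundamenta Informaticae}, 36(2--3):145--182, 1998.

\bibitem{BD00}
B.~B\'erard and C.~Dufourd.
Timed automata and additive clock constraints.
\emph{Information Processing Letters}, 75(1--2):1--7, 2000.

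\bibitem{BCG26}
C.~Bizi\`ere, W.~Czerwi\'nski, R.~Guttenberg, J.~Leroux, V.~Michielini,
\L.~Orlikowski, A.~Puch, and H.~Sinclair-Banks.
Reachability in VASS extended with integer counters.
In \emph{LICS}, 2026. arXiv:2603.05221.

\bibitem{BDFP04}
P.~Bouyer, C.~Dufourd, E.~Fleury, and A.~Petit.
Updatable timed automata.
\emph{Theoretical Computer Science}, 321(2--3):291--345, 2004.

\bibitem{Doy07}
L.~Doyen.
Robust parametric reachability for timed automata.
\emph{Information Processing Letters}, 102(5):208--213, 2007.

\bibitem{HKPV98}
T.~A. Henzinger, P.~W. Kopke, A.~Puri, and P.~Varaiya.
What's decidable about hybrid automata?
\emph{Journal of Computer and System Sciences}, 57(1):94--124, 1998.

\bibitem{HR00}
T.~A. Henzinger and J.-F. Raskin.
Robust undecidability of timed and hybrid systems.
In \emph{HSCC}, LNCS 1790, pages 145--159, 2000.

\bibitem{Min67}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
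Prentice-Hall, 1967.

\bibitem{OFRS14}
Y.~Osada, T.~French, M.~Reynolds, and H.~Smallbone.
Hourglass automata.
In \emph{GandALF}, EPTCS 161, 2014. arXiv:1408.5965.

\bibitem{Paz71}
A.~Paz.
\emph{Introduction to Probabilistic Automata}.
Academic Press, 1971.

\bibitem{Three26}
Three clocks suffice for undecidability of timed automata with additive
constraints.
Preprint, arXiv:2612.07953, December 2026.

\end{thebibliography}

\end{document}
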